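# Square root of the charge flow and invariants of interacting time-reversal-symmetric Floquet insulators

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Periodically driven crystals of free electrons with time-reversal symmetry carry $\mathbb Z_2$ invariants in two and three dimensions. We determine what becomes of these invariants when the electrons interact with each other and with other local degrees of freedom. The two-dimensional invariant is destroyed: neutral two-level systems can stop the helical edge exactly, without breaking any symmetry. The strong three-dimensional invariant survives. It is one of infinitely many $\mathbb Z_2$ components of a many-body index, the obstruction to taking the square root of a rational function that measures the flow of charge along a line.

## I. Introduction

This paper is about the effect of interactions on the torsion invariants of periodically driven insulators. A driven crystal with a quasienergy gap defines a loop $v(t,k)$ of unitary matrices, its periodized evolution. In two dimensions, the degree of $v$ counts the chiral edge modes [25]. Time-reversal symmetry forces the degree to vanish. It is then replaced by an invariant $K\in\mathbb Z_2$ [4, 5], which has a strong three-dimensional relative $K^s\in\mathbb Z_2$ [12]. Gawędzki expressed both through a square root of gerbe holonomy [12, 13]. All these constructions use Bloch matrices, so they leave open whether the invariants, and the boundary modes attributed to them, exist beyond band theory. The static two-dimensional Fu-Kane-Mele invariant does [3], whereas some other free-fermion invariants do not [9].

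We answer this question for $K$ and $K^s$. The many-body evolutions that we allow conserve charge, respect time reversal, and have rapidly decaying interactions of any strength. Further finite-dimensional degrees of freedom, called spectators, may be added and coupled to the electrons. We say that a boundary can be *frozen* if a symmetric change of the drive near it makes the evolution over one period exactly the identity.

In two dimensions, an edge with $K=1$ cannot be frozen by interactions among electrons alone. It can be frozen once two neutral two-level systems are added at each edge site. With such spectators in the bulk, a loop with $K=1$ can even be deformed to the constant loop (Theorem 1). Thus $K$, unlike its static counterpart, is not a many-body invariant.

In three dimensions the outcome is the opposite. We construct an index $\Xi$ with values in rational functions of a variable $z$ modulo squares, show that its range is infinite, and prove that
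$$\Xi=(1+z)^{K^s}$$
for free electrons. Hence $K^s$ withstands all interactions and all spectators. Moreover, the surface of a free system can be frozen if and only if $K^s=0$ (Theorem 2).

Without time reversal, interacting two-dimensional drives were analyzed in [10, 16, 21] by means of the index of [15], which was extended to automorphisms with tails in [23]. Zhang and Levin [27] refined that index to a rational function when charge is conserved. We need their function, up to normalization, for automorphisms whose tails extend both along and away from a line. We obtain it by a short rounding argument, in the spirit of the integrality proof of [2].

The idea of reading a three-dimensional invariant from the flow along a surface domain wall, modulo squares, is due to Potter, Vishwanath and Fidkowski [22]. They treated spin systems and left the fermionic case open. Related restrictions of symmetries to half-spaces appear in [8, 26], and few-particle sectors were used as a source of Floquet invariants in [20]. The new results here are the collapse of $K$, the construction of $\Xi$ for fermions with Hamiltonian tails, and its identification with the gerbe invariant.

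All our statements concern loops. We make no claim about heating or about the existence of many-body localization. As in [22], the index is defined for loops whose surface becomes trivial when time reversal is ignored. This class contains all free loops and is closed under interacting deformations.

Sec. II sets up drives and their localization, and Sec. III the boundaries of loops. Sec. IV constructs the charge flow. Sec. V defines the $3d$-index and Sec. VI determines its range. Secs. VII and VIII treat Floquet insulators in two and three dimensions. The Appendix contains the locality estimates.

## II. Drives and their localization

Each site of $\mathbb Z^d$ carries a copy of one finite-dimensional Hilbert space. This space has a charge $Q$ with integer eigenvalues and an antiunitary $\Theta$ such that
$$\Theta Q=Q\Theta,\qquad \Theta^2=(-1)^Q. \tag{2.1}$$
States of odd charge are fermionic. For *electrons*, the space is the Fock space over $\mathbb C^N$ and $\Theta$ is induced by an antiunitary $\theta$ with $\theta^2=-I$. A *qubit* is $\mathbb C^2$ with $Q=0$ and with complex conjugation as $\Theta$. Systems are stacked by the graded tensor product. A *spectator* is an undriven system stacked on the given one.

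Let $\mathcal A$ be the norm closure of the graded tensor product of the site algebras, and $\mathcal A_X$ the subalgebra of a set $X$. The algebra $\mathcal A$ is simple and has a unique normalized trace $\mathrm{tr}$. The trace-preserving conditional expectations $E_X$ onto $\mathcal A_X$ satisfy $E_XE_Y=E_{X\cap Y}$.

The charge $Q_X=\sum_{x\in X}Q_x$ generates automorphisms $\rho^X_\varphi$, and we put $\rho=\rho^{\mathbb Z^d}$. Observables fixed by $\rho$ are called *neutral*. They are even. The operators $\Theta$ induce an antilinear automorphism $\tau$ with $\tau^2=\rho_\pi$. With $B(x,r)$ the ball of radius $r$ around $x$, set
$$\|a\|_{x,n}=\|a\|+\sup_{r\ge0}\,(1+r)^n\|a-E_{B(x,r)}a\| .$$

**Definition 1.** An *interaction localized near* $X\subset\mathbb R^d$ is a family $H=(H_x)$ of neutral self-adjoint observables such that
$$\sup_x\,(1+\mathrm{dist}(x,X))^n\,\|H_x\|_{x,n}<\infty\qquad\text{for all }n .$$
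A *drive* localized near $X$ is a family $H(t)$, $t\in[0,\pi]$, continuous in these norms. For $X=\mathbb R^d$ we speak simply of interactions and drives. The restriction of $H$ to a set keeps the terms $H_x$ with $x$ in that set.

We write $[H,a]=\sum_x[H_x,a]$ and use the following standard consequences of the Lieb-Robinson bound [17, 18, 19]. A drive generates a unique evolution by automorphisms,
$$\partial_t\alpha_t(a)=-\mathrm i\,[H(t),\alpha_t(a)],\qquad\alpha_0=\mathrm{id},$$
which depends only on the derivations $[H(t),\cdot\,]$. For each $n$ there are $m$ and $C$, uniform on bounded sets of drives, such that
$$\|\alpha_t^{\pm1}(a)\|_{x,n}\le C\|a\|_{x,m}\qquad\text{for all }x,\ a. \tag{2.2}$$
Derivatives of $\alpha_t$ with respect to parameters of the drive are given by Duhamel's formula.

Let $\mathcal L(X)$ be the set of end points $\alpha_\pi$ of drives localized near $X$. It contains the finite-depth circuits of neutral gates placed within a bounded distance of $X$. Put $\mathcal G=\mathcal L(\mathbb R^d)$. Let $\mathcal G(X)$ consist of those $\gamma\in\mathcal G$ that satisfy, for all $n$,
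$$\|\gamma(a)-a\|\le C_n(1+\mathrm{dist}(x,X))^{-n}\|a\|,\qquad a\in\mathcal A_x. \tag{2.3}$$
Such a $\gamma$ acts only near $X$, but it need not be generated there. Finally, put
$$\bar\gamma=\tau\gamma\tau^{-1},\qquad\gamma^T=\bar\gamma^{\,-1}.$$
Both operations are involutive on $\mathcal G$, and the second reverses products.

**Lemma 1.**

1. If $H-H'$ is localized near $X$, then $\alpha_\pi'^{-1}\alpha_\pi\in\mathcal L(X)$.
2. $\mathcal L(X)\subset\mathcal G(X)$ are normal subgroups of $\mathcal G$, preserved by $\gamma\mapsto\bar\gamma$ and by stacking.
3. For $\gamma\in\mathcal G(X)$ and each $n$ there are $m,C$ such that $\|\gamma(a)-a\|_{x,n}\le C(1+\mathrm{dist}(x,X))^{-n}\|a\|_{x,m}$.

The proof is in the Appendix. If $X_\pm$ are the two closed halves into which a coordinate hyperplane divides a coordinate subspace, then (2.3) gives $\mathcal G(X_+)\cap\mathcal G(X_-)=\mathcal G(X_+\cap X_-)$.

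**Lemma 2.** Let $D$ be an interaction with $[D,\cdot\,]=0$, and let $P$ be a half-space. The restriction of $D$ to $P$ defines the same derivation as the interaction
$$J_x=\begin{cases}D_x-E_PD_x,&x\in P,\\ \mathrm{tr}(D_x)-E_PD_x,&x\notin P,\end{cases} \tag{2.4}$$
which is localized near $\partial P$.

**Proof.** Formula (2.4) gives zero if $D_x$ is replaced by $E_{B(x,r)}D_x$ with $r<\mathrm{dist}(x,\partial P)$. So $\|J_x\|$ decays rapidly with that distance, and so do the norms $\|J_x\|_{x,n}$, by (A.1).

The two derivations differ by $\sum_x[E_PD_x,\cdot\,]$, with the sum over all sites. This vanishes on $\mathcal A_{P^c}$ because each $E_PD_x$ is even. On a local $a\in\mathcal A_P$ it equals $E_P[D,a]=0$. $\square$

## III. Loops and their boundaries

A drive extends to a $2\pi$-periodic time-reversal-symmetric Hamiltonian by $H(-t)=\tau(H(t))$. Then $\alpha_{-t}=\bar\alpha_t$. If $W=\alpha_\pi$, the evolution over one period is $\alpha_{-\pi}^{-1}\alpha_\pi=W^TW$. Let $\Sigma=\{x_d=0\}$ and let $H^+$ be the restriction of $H$ to $\{x_d\ge0\}$.

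**Definition 2.** A drive is a *loop* if $W^TW=\mathrm{id}$, that is, if $\bar W=W$. Two loops are *homotopic* if they are joined by a family of loops $H^r$ that is continuously differentiable in $r$. A *termination* of a loop $H$ is a drive $H'$ such that $H'-H^+$ is localized near $\Sigma$. Its *boundary automorphism* is $U=W'^TW'$. The boundary can be *frozen* if $U=\mathrm{id}$ for some termination.

A symmetric drive whose period map is generated by a $\tau$-invariant effective interaction gives a loop, by undoing the effective evolution as in [4].

**Proposition 1.** Let $U$ be a boundary automorphism of a loop.

1. $U\in\mathcal G(\Sigma)$ and $\bar UU=\mathrm{id}$.
2. The boundary automorphisms of the loop are exactly the $\Lambda^TU\Lambda$ with $\Lambda\in\mathcal L(\Sigma)$.
3. Homotopic loops have the same set of boundary automorphisms.

**Proof.** 1. We have $W'\in\mathcal L(\{x_d\ge0\})$ and $W^{-1}W'\in\mathcal L(\{x_d\le0\})$. Since $W^TW=\mathrm{id}$, the automorphism $U$ lies in both of these normal subgroups, hence in $\mathcal G(\Sigma)$. Also $U^T=U$.

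2. By Lemma 1, two terminations satisfy $W''=W'\Lambda$ with $\Lambda\in\mathcal L(\Sigma)$. Conversely, if a drive $B$ localized near $\Sigma$ generates $\Lambda$, then the termination $H'+\alpha'_t(B)$ generates $W'\Lambda$.

3. Duhamel's formula shows that $r\mapsto W^r(W^0)^{-1}$ is generated by
$$\Phi^r_x=\int_0^\pi\alpha^r_\pi(\alpha^r_t)^{-1}\big(\partial_rH^r_x(t)\big)\,dt .$$
The same formula applies to the end points $W^r_+$ of the restricted drives. By parts 1 and 3 of Lemma 1, their generator differs from $(\Phi^r)^+$ by a drive localized near $\Sigma$.

Differentiating $\bar W^r=W^r$ gives $[\Phi^r+\tau(\Phi^r),\cdot\,]=0$. By Lemma 2 we may therefore replace $(\Phi^r)^+$ by $\frac12(\Phi^r-\tau(\Phi^r))^+$, at the cost of another drive localized near $\Sigma$. The new terms are odd under $\tau$, so they generate an automorphism $V$ with $\bar V=V$. Thus $W_+^1=VW_+^0\Lambda$ with $\Lambda\in\mathcal L(\Sigma)$. As $V^TV=\mathrm{id}$, we get $U^1=\Lambda^TU^0\Lambda$. $\blacksquare$

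**Remark.** If $U$ is generated by a time-independent $\tau$-invariant interaction localized near $\Sigma$, then $U=\Lambda^T\Lambda$, where $\Lambda$ is its evolution over half the period. A boundary that cannot be frozen therefore has no symmetric local effective Hamiltonian, for any termination. This is the many-body counterpart of a boundary on which the quasienergy gap must close.

## IV. Charge flow along a line

Let $\ell$ be the $x_1$-axis and, from now on, $P=\{x_1>0\}$. For a neutral self-adjoint $T\in\mathcal A$, define unitaries $u_\varphi(T)$ by
$$\partial_\varphi u_\varphi=\mathrm i\,u_\varphi\,\rho^P_\varphi(T),\qquad u_0=1 .$$
Then $\mathrm{Ad}\,u_\varphi\circ\rho_\varphi^P$ is the flow generated by $Q_P+T$, and
$$\|u_{2\pi}(T)-u_{2\pi}(T')\|\le2\pi\|T-T'\|. \tag{4.1}$$
Call $T$ *integral* if $u_{2\pi}(T)=1$. For $T\in\mathcal A_Y$ with $Y$ finite, this means that $Q_{P\cap Y}+T$ has integer spectrum. In that case put
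$$Z_T(z)=\frac{\mathrm{tr}\,z^{Q_{P\cap Y}+T}}{\mathrm{tr}\,z^{Q_{P\cap Y}}}\ \in\ \mathbb Q(z). \tag{4.2}$$
Enlarging $Y$ does not change this ratio.

**Lemma 3.** Every integral element is a norm limit of local integral elements. The map $T\mapsto Z_T$ extends uniquely to all integral elements in such a way that $Z_T=Z_{T'}$ whenever $\|T-T'\|<1$.

**Proof.** Let $T$ be integral and choose a finite $Y$ with $\|T-E_YT\|\le\varepsilon$. By (4.1),
$$\|e^{2\pi\mathrm i(Q_{P\cap Y}+E_YT)}-1\|\le2\pi\varepsilon .$$
So every eigenvalue of $Q_{P\cap Y}+E_YT$ lies within $\pi\varepsilon/2$ of an integer. Rounding the eigenvalues produces a local integral element within $3\varepsilon$ of $T$.

Now let $T,T'\in\mathcal A_Y$ be integral with $\|T-T'\|<1$. By Weyl's inequality, the ordered eigenvalues of $Q_{P\cap Y}+T$ and $Q_{P\cap Y}+T'$ differ by less than 1. Being integers, they coincide. Hence $Z_T=Z_{T'}$, and the extension follows. $\square$

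Let $\beta\in\mathcal G(\ell)$. The interaction $D_x=\beta(Q_x)-Q_x$ is localized near $\ell$, and $[D,\cdot\,]=0$ because $\beta$ commutes with $\rho$. The terms (2.4) then decay rapidly with the distance from both $\ell$ and $\partial P$. Hence
$$T_\beta=\sum_xJ_x \tag{4.3}$$
converges in norm. It is the charge that $\beta$ carries across $\partial P$.

By Lemma 2, the generator of $\beta\rho^P_\varphi\beta^{-1}$ agrees with $\mathrm i[Q_P+T_\beta,\cdot\,]$ on local observables. These form a core for the latter generator, so
$$\beta\rho^P_\varphi\beta^{-1}=\mathrm{Ad}\,u_\varphi(T_\beta)\circ\rho^P_\varphi . \tag{4.4}$$
This relation determines $T_\beta$ up to a constant. At $\varphi=2\pi$ it shows that $u_{2\pi}(T_\beta)$ is a scalar. Thus $T_\beta+c$ is integral for a real $c$ that is unique modulo integers. Changing $c$ by an integer multiplies (4.2) by a power of $z$.

Let $\mathbb M$ be the multiplicative group $\mathbb Q(z)^\times$ modulo constants and powers of $z$. It is free abelian, and the monic irreducible polynomials other than $z$ form a basis.

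**Definition 3.** The *flow* of $\beta\in\mathcal G(\ell)$ is the class $R(\beta)\in\mathbb M$ of $Z_{T_\beta+c}$.

**Example 1.** Suppose that $\beta$ acts by a permutation $f$ of identical subsystems, each with $\mathrm{Tr}\,z^Q=p(z)$, and that finitely many of them cross $\partial P$. Up to a constant, $T_\beta=Q_{f(P)\setminus P}-Q_{P\setminus f(P)}$. Hence
$$R(\beta)=p^{\,\nu},\qquad\nu=|f(P)\setminus P|-|P\setminus f(P)| .$$
The shift of one electron mode along $\ell$ has flow $(1+z)^{\pm1}$.

**Proposition 2.** The map $R:\mathcal G(\ell)\to\mathbb M$ is a homomorphism, trivial on $\mathcal L(\ell)$. For $\gamma\in\mathcal G$,
$$R(\beta\otimes\beta')=R(\beta)R(\beta'),\qquad R(\bar\beta)=R(\beta),\qquad R(\gamma\beta\gamma^{-1})=R(\beta). \tag{4.5}$$

**Proof.** Under stacking, the elements (4.3) add and the functions (4.2) multiply. Next, $T_{\bar\beta}=\tau(T_\beta)$, and $\tau$ fixes the charges and preserves the eigenvalues of local observables with their multiplicities. This gives the first two identities.

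Let $\beta_r$ be a path in $\mathcal G(\ell)$ along which the bounds (2.2) and (2.3) are uniform and each $\beta_r(Q_x)$ is continuous. The sum (4.3) converges uniformly, so $T_{\beta_r}$ is continuous and $c$ may be chosen continuous. By Lemma 3, $R(\beta_r)$ is constant.

Applied to the evolution of a drive localized near $\ell$, this gives $R=1$ on $\mathcal L(\ell)$. Applied to $\gamma_r\beta\gamma_r^{-1}$, with $\gamma_r$ any evolution, it gives the third identity.

Finally, stack two copies of the system and let $\gamma_r$ be an on-site evolution from the identity to their graded exchange. The path $(\beta\otimes\mathrm{id})\,\gamma_r(\beta'\otimes\mathrm{id})\gamma_r^{-1}$ joins $\beta\beta'\otimes\mathrm{id}$ to $\beta\otimes\beta'$. Hence $R(\beta\beta')=R(\beta)R(\beta')$. $\blacksquare$

## V. Square root of the flow and the $3d$-index

Let $d=3$. The line $\ell$ divides $\Sigma$ into the half-planes $\Sigma_\pm=\Sigma\cap\{\pm x_2\ge0\}$.

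Call a loop *regular* if, possibly after adding spectators, its boundary automorphisms belong to $\mathcal L(\Sigma)$. This says that the surface can be brought to rest by a surface drive that conserves charge but may violate time reversal. By Proposition 1, regularity does not depend on the termination and is preserved by homotopies. It is also preserved by stacking.

A *cut* of $U\in\mathcal L(\Sigma)$ is an element $U_+\in\mathcal G(\Sigma_+)$ such that $U_+^{-1}U\in\mathcal G(\Sigma_-)$. One obtains a cut by restricting to $\{x_2\ge0\}$ a drive that generates $U$. Since $\mathcal G(\Sigma_-)$ is normal, products, inverses and time reverses of cuts are cuts of the corresponding automorphisms.

For a boundary automorphism $U$, the product $\bar U_+U_+$ is therefore a cut of $\bar UU=\mathrm{id}$. Hence
$$\beta=\bar U_+U_+\in\mathcal G(\Sigma_+)\cap\mathcal G(\Sigma_-)=\mathcal G(\ell).$$
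This automorphism describes the wall between two halves of the surface that are brought to rest in mutually time-reversed ways.

**Definition 4.** The *$3d$-index* of a regular loop is
$$\Xi=R(\bar U_+U_+)\ \in\ \mathbb M/\mathbb M^2 .$$

**Proposition 3.** The index does not depend on the cut, the termination or the spectators. It is invariant under homotopies and multiplicative under stacking. If the surface can be frozen for some choice of spectators, then the loop is regular and $\Xi=1$.

**Proof.** Any other cut has the form $U_+\gamma$ with $\gamma\in\mathcal G(\ell)$. It replaces $\beta$ by
$$\bar U_+\bar\gamma\,U_+\gamma=\beta\,(U_+^{-1}\bar\gamma\,U_+)\,\gamma .$$
By Proposition 2, this has flow $R(\beta)R(\gamma)^2$.

Another termination replaces $U$ by $\Lambda^TU\Lambda$. If $\Lambda_+$ is a cut of $\Lambda$, then $\Lambda_+^TU_+\Lambda_+$ is a cut of the new automorphism. With this choice $\beta$ becomes
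$$(\Lambda_+^{-1}\bar U_+\bar\Lambda_+)(\bar\Lambda_+^{-1}U_+\Lambda_+)=\Lambda_+^{-1}\beta\Lambda_+ ,$$
which has the same flow.

Homotopy invariance now follows from Proposition 1. The statements on stacking and spectators follow from (4.5). For a frozen surface take $U=U_+=\mathrm{id}$. $\blacksquare$

## VI. Range of the $3d$-index

By (4.2), the index is represented by a ratio of two polynomials with non-negative integer coefficients. Modulo squares, this ratio equals their product. We show that there is no other restriction. The construction decorates configurations of auxiliary spins, as in [22, 26].

**Proposition 4.** For every non-zero polynomial $p$ with non-negative integer coefficients there is a regular loop with $\Xi=p$. It may be chosen to be a finite-depth circuit.

**Proof.** 1. *The system.* We may assume $p(0)>0$. A *register* is a space with $\mathrm{Tr}\,z^Q=2p(z)$. It admits a $\Theta$ satisfying (2.1), because all multiplicities are even. Place eight numbered registers on each oriented edge of the cubic lattice. In each unit cube $c$ place a qubit, with a rank-one projector $n_c$ such that $\tau(n_c)=1-n_c$.

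Represent the registers on their graded tensor product relative to a $\Theta$-invariant vector of charge zero. All permutations of the registers act canonically on this space and commute with time reversal. The algebra $\mathcal A$ acts faithfully on the direct sum of copies of this space labelled by the configurations $n=(n_c)$.

A rule $n\mapsto g(n)$ with values in permutations thus defines a unitary. Let $\Pi(g)$ denote conjugation by it. The map $\Pi$ is multiplicative, and time reversal sends $\Pi(g)$ to $\Pi(\bar g)$, where $\bar g(n)=g(1-n)$.

2. *Permutations attached to cycles.* Let $F$ be an integer 1-cycle of the lattice with $|F(e)|\le8$. On each oriented edge $e$ with $F(e)>0$, call the first $F(e)$ registers active. At every vertex, equally many active registers arrive and leave. Match them in a fixed lexicographic order. Let $S(F)$ send each active register to the one matched with it at the end of its edge, and fix all other registers.

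If $f$ is a face, the permutation $S(F)^{-1}S(F\pm\partial f)$ moves only registers near $f$ and depends only on $F$ near $f$.

Now let a cycle $F$ with $|F|\le4$ and a 2-chain $b$ with coefficients $0,\pm1$ depend on $n$ within a bounded range. Divide the faces into finitely many classes of well separated faces and add $\partial b$ one class at a time. This writes
$$\Pi\big(S(F)^{-1}S(F+\partial b)\big) \tag{6.1}$$
as a finite-depth circuit of neutral gates, located near the faces on which $b$ can be non-zero.

3. *The loop.* Orient the face $f$ between the cubes $c$ and $c+e_j$ by the normal $e_j$, and put $b_f=n_c(1-n_{c+e_j})$. Regard $n$ as a 3-chain. Then $b-\bar b=\partial n$, so $\partial b=\partial\bar b$. The circuit $W=\Pi(S(\partial b))$ therefore satisfies $\bar W=W$ and defines a loop.

Let $b_+$ and $n_+$ be the parts of $b$ and $n$ on cells whose interiors lie in $\{x_3>0\}$. The circuit $\Pi(S(\partial b_+))$ is a termination. We have $b_+-\bar b_+=\partial n_++m$, where $m$ is the 2-chain on $\Sigma$ whose coefficient on a face is the value of $n$ in the cube above it. With $F=\partial\bar b_+$, the boundary automorphism is
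$$U=\Pi\big(S(F)^{-1}S(F+\partial m)\big).$$
By (6.1), $U\in\mathcal L(\Sigma)$. If $m_+$ is the part of $m$ in $\Sigma_+$, a cut is given by
$$U_+=\Pi(g),\qquad g=S(F)^{-1}S(F+\partial m_+).$$

4. *The index.* We have $\beta=\Pi(\bar gg)$. The permutation $(\bar gg)(n)$ moves only registers within a bounded distance of $\ell$. Let $\nu(n)$ be the net number of registers that it carries into $P$.

This number depends on finitely many $n_c$. Changing one $n_c$ alters the permutation on finitely many registers, which does not change $\nu$. So $\nu$ is constant, and we may compute it at $n=0$. There $g(0)=\mathrm{id}$, while $\bar g(0)=g(1)$ is the shift of one row of registers along $\ell=\partial\Sigma_+$. Thus $\nu=\pm1$.

Evaluating (4.2) separately for each configuration, as in Example 1, gives $R(\beta)=p^{\pm1}$. $\blacksquare$

The polynomials $1+z^{2^j}$ are distinct and irreducible. The range of $\Xi$ is therefore a direct sum of infinitely many copies of $\mathbb Z_2$.

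## VII. Application to two-dimensional Floquet insulators

A *free loop* is a smooth map $v:\mathbb R/2\pi\mathbb Z\times\mathbb T^d\to U(N)$ such that
$$v(0,k)=I,\qquad\theta v(t,k)\theta^{-1}=v(-t,-k).$$
The periodized evolutions $v_\epsilon$ of [4, 5, 12, 13] are of this type. Write $\Gamma(w)$ for the automorphism $a^*(f)\mapsto a^*(wf)$. Then $\Gamma(v(t))$ is the evolution of a loop in the sense of Definition 2.

For one-particle operators put $\bar w=\theta w\theta^{-1}$, that is $\bar w(k)=\theta w(-k)\theta^{-1}$, and $w^T=\bar w^\dagger$. The map $\Gamma$ respects both operations and turns direct sums into stacking. We need three known facts about one-particle operators.

(a) A *line unitary* $y$ is a unitary that commutes with translations along $\ell$, and for which the matrix elements of $y-I$ decay rapidly away from the diagonal and from $\ell$. Let $\nu(y)$ be the winding number of $\det y(k_1)$. Up to sign, it is the Fredholm index of the compression of $y$ to $P$.

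Truncation and polar decomposition connect $y$ to a loop of finite matrices. Hence $y$ is smoothly connected to $I$ if $\nu(y)=0$, and then $\Gamma(y)\in\mathcal L(\ell)$. Write $\mathsf s$ for the shift of one mode along $\ell$, with $\nu(\mathsf s)=1$. Factoring out a power of $\mathsf s$ gives
$$R(\Gamma(y))=(1+z)^{\pm\nu(y)} \tag{7.1}$$
whenever $\Gamma(y)\in\mathcal G$.

(b) Let $\lambda(t,k)$, $k\in\mathbb T^2$, be a closed path of unitaries based at $I$, with no symmetry assumed. The compression of its generator to $\{x_2\ge0\}$ produces a line unitary $y$ with $\nu(y)=\pm\deg\lambda$ [14, 25]. Here $\deg\lambda=\frac1{24\pi^2}\int\mathrm{Tr}(\lambda^{-1}d\lambda)^3$.

(c) For $d=2$, the map $v(\pi,\cdot)$ can be contracted to $I$ through maps satisfying $\bar w=w$. Let $\hat v$ be the closed path formed by $v$ on $[0,\pi]$ followed by this contraction. Then $K(v)=\deg\hat v\bmod2$, see [5, Sec. 3].

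The collapse of $K$ rests on the following observation. Let $F_\uparrow,F_\downarrow$ be the Fock spaces of the two modes of a Kramers pair and let $q_1,q_2$ be qubits. Time reversal exchanges the two modes, so it does not respect the factorization
$$\mathcal H=(F_\uparrow\otimes q_1)\otimes(F_\downarrow\otimes q_2). \tag{7.2}$$
Each factor, however, has an antiunitary of its own that satisfies (2.1). It is complex conjugation on the states of charge 0, and $\mathrm i\sigma_2$ times complex conjugation on those of charge 1. Let $\tau'$ be the resulting product time reversal on $\mathcal H$.

**Lemma 4.** There is a neutral unitary $g$ on $\mathcal H$ such that $\tau=\mathrm{Ad}\,g\circ\tau'\circ\mathrm{Ad}\,g^{-1}$.

**Proof.** Both $\tau$ and $\tau'$ are implemented by antiunitaries that commute with $Q$ and square to a multiple of $(-1)^Q$. On the subspace of charge zero both are complex conjugation up to a phase, so the multiple is 1. Two antiunitaries with the same square $\pm1$ on the same finite-dimensional space are unitarily conjugate. Apply this in each eigenspace of $Q$. $\square$

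Let $G$ be the product of the automorphisms $\mathrm{Ad}\,g$ over the sites under consideration. If $\kappa$ commutes with $\tau'$, then $G\kappa G^{-1}$ commutes with $\tau$.

**Theorem 1.** Let $v$ be a free loop in two dimensions.

1. If only electrons are admitted as spectators, the edge can be frozen if and only if $K(v)=0$.
2. With two qubits added at each site of the edge, the edge can be frozen for either value of $K(v)$.
3. There is a free loop with $K=1$ which, after adding spectator qubits, is homotopic to the loop $H=0$.

**Proof.** Here $\Sigma=\ell$. Apply (b) to $\hat v$. The resulting line unitary is $y=cw_+$, where $w_+$ is the compressed evolution over $[0,\pi]$ and $c$ comes from the contraction. Since $\bar c=c$, we have $w_+^Tw_+=y^Ty$. Thus one boundary automorphism is
$$U=\Gamma(y^Ty),\qquad\nu(y)=K(v)\bmod2 .$$
Let $\mathsf s$ shift the $\uparrow$ mode of a Kramers pair, so that $\bar{\mathsf s}$ shifts the $\downarrow$ mode. Write $y=(\mathsf s\bar{\mathsf s})^j\,\mathsf s^{K}w$ with $K=K(v)\in\{0,1\}$ and $\nu(w)=0$. The first factor commutes with $\theta$, so
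$$y^Ty=w^T(\mathsf s^T\mathsf s)^Kw .$$
By (a) and Proposition 1, the edge can be frozen if $K=0$. If $K=1$, some termination has the boundary automorphism $a^Ta$, where $a=\Gamma(\mathsf s)$. This is the helical shift, which moves the two modes in opposite directions.

1. Suppose that $K=1$ and that $\Lambda^TU\Lambda=\mathrm{id}$ for some $\Lambda\in\mathcal L(\ell)$ in a system of electrons. Then $V=\Gamma(y)\Lambda$ satisfies $\bar V=V$.

The Fock vacuum $\Omega$ is an eigenvector of every neutral observable. So every element of $\mathcal G$ is implemented by a unique unitary that fixes $\Omega$, and this unitary preserves the particle number. We restrict it to the one-particle space.

If $H$ generates $\Lambda$, the restriction $\Lambda_1$ is generated by
$$h=\sum_x\big(H_x-\langle\Omega,H_x\Omega\rangle\big)\big|_{\text{one particle}} .$$
A matrix element of the $x$-th term vanishes if $H_x$ is replaced by a neutral observable whose support misses either of the two sites involved. Hence the matrix elements of $h$ decay rapidly away from the diagonal and from $\ell$. It follows that $h$ commutes modulo compact operators with the projector onto $P$. By continuity, the compression of $\Lambda_1$ to $P$ has index zero.

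The compression of $V_1=y\Lambda_1$ therefore has odd index. But it commutes with $\theta$, so its kernel and cokernel have even dimension. This is a contradiction.

2. Put the space (7.2) at each site of $\ell$. Let $b$ shift the qubits $q_1$ in the same direction as $a$. Then $\bar b=b$. The product $ab$ shifts the first factor of (7.2), so it commutes with $\tau'$. Consequently
$$V=b\,G(ab)^{-1}G^{-1}$$
satisfies $\bar V=V$. Put
$$\Lambda=Va=(bGb^{-1})\,(a^{-1}G^{-1}a). \tag{7.3}$$
Each bracket is one layer of disjoint neutral gates along $\ell$. Hence $\Lambda\in\mathcal L(\ell)$. Moreover,
$$\Lambda^T\Lambda=a^TV^TVa=a^Ta .$$
By Proposition 1, the edge can be frozen.

3. We first construct the free loop. Colour $x\in\mathbb Z^2$ by $x_1-x_2\bmod3$. For each colour $j$, the triangles $\{x,x+e_1,x+e_2\}$ with $x$ of colour $j$ partition the lattice. Let $C_j$ be the product of the cycles $x\to x+e_1\to x+e_2\to x$ on these triangles.

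Apply $C_0$, then $C_2$, then $C_1$. Every point makes each of the steps $e_1$, $e_2-e_1$, $-e_2$ once, so the product is the identity. Now keep only the triangles contained in $\{x_2\ge0\}$. Points of $\ell$ of colour 0 then move by $2e_1$, those of colour 2 move by $e_1$, and all other points are fixed. This is the shift of a single row.

For a unitary $C$ of order three, the principal logarithm is
$$\log C=\tfrac{2\pi}{3\sqrt3}\,(C-C^{-1}).$$
Perform each cycle along the path $e^{r\log C}$, $0\le r\le1$. Fit the three layers into $[0,\pi]$, with a smooth parametrization that is stationary near the ends of each layer. This gives closed paths of automorphisms $a_t$, $b_t$ and $\kappa_t$, which permute the systems $F_\uparrow$, $q_1$ and $F_\uparrow\otimes q_1$, respectively.

The path $a_t$ is free. Indeed, the second quantization of the one-particle logarithm of a 3-cycle has only the eigenvalues $0,\pm2\pi\mathrm i/3$, so it is the principal logarithm. Taking $3\times3$ blocks as sites, $a_t$ is the first half of a free loop. By (b) and (c), with the constant contraction, this loop has $K=1$.

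Permutation operators are real and $\log C$ is a real polynomial in $C$. So $b_t$ commutes with $\tau$, and $\kappa_t$ commutes with $\tau'$, for every $t$. Therefore
$$t\longmapsto G\kappa_{rt}^{-1}G^{-1}\,b_{rt}\,a_t,\qquad0\le r\le1,$$
has a $\tau$-invariant end point for each $r$. It is a homotopy of loops from $a_t$ to $G\kappa_t^{-1}G^{-1}b_ta_t$. Deform $g$ to the identity among neutral unitaries. Since $\kappa_\pi=\mathrm{id}$, this is again a homotopy of loops, and it ends at $\kappa_t^{-1}b_ta_t$.

It remains to deform $\kappa_t$ into $b_ta_t$ with fixed end points. On one triangle these are the paths
$$e^{r\log(C_FC_q)}\qquad\text{and}\qquad e^{r(\log C_F+\log C_q)},$$
where $C_F$ and $C_q$ are the cycles of the modes and of the qubits. They have the same end points. A transposition of two vertices commutes with the charge of the triangle and reverses the sign of both generators. So both generators are traceless in each charge sector. The two paths thus lie in a product of special unitary groups, which is simply connected. Using the same smooth homotopy on every triangle completes the deformation. $\blacksquare$

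## VIII. Application to three-dimensional Floquet insulators

For a free loop in three dimensions, $(-1)^{K^s(v)}$ is the gerbe-theoretic $3d$-index of the map $v(\pi,\cdot)$ [12, 13]. We use it through the following known results.

Free loops, up to homotopy and addition of undriven bands, form a group $\mathcal K$ under direct sum. By Bott periodicity for quaternionic bundles [1, 7], see also [24], the assignment $p\mapsto e^{-\mathrm itp}$ identifies $\mathcal K$ with the K-group of projector families with $\bar p=p$ on $\mathbb T^3$. This group is $\mathbb Z\oplus\mathbb Z_2^4$, with coordinates given by half the rank and the four Fu-Kane-Mele invariants. The classes with trivial strong invariant are sums of classes that are independent of one component of $k$ [6, 11].

Every element of $\mathcal K$ has a representative $e^{-\mathrm itp}\oplus e^{\mathrm itp'}$, whose value at $t=\pi$ is $I-2(p\oplus p')$. By [13, Proposition 7], $K^s$ is therefore the homomorphism $\mathcal K\to\mathbb Z_2$ that corresponds to the strong Fu-Kane-Mele invariant.

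**Theorem 2.** Every free loop $v$ in three dimensions is regular, and
$$\Xi(v)=(1+z)^{K^s(v)}. \tag{8.1}$$
Two free loops with different values of $K^s$ are not homotopic through interacting loops, whatever spectators are added. The surface of $v$ can be frozen for some choice of spectators if and only if $K^s(v)=0$.

**Proof.** 1. *The case $K^s=0$.* After adding undriven bands, $v$ is homotopic to a direct sum of loops, each independent of one component of $k$.

A loop independent of $k_3$ consists of decoupled layers parallel to $\Sigma$, and its restriction to the half-space has $U=\mathrm{id}$. A loop independent of $k_1$ or of $k_2$ consists of identical two-dimensional loops in planes perpendicular to $\Sigma$. We freeze all their edges in the same way, by Theorem 1.

By Proposition 1, the surface of $v$ can then be frozen. By Proposition 3, $v$ is regular and $\Xi(v)=1$.

2. *A free loop with a prescribed surface.* For $k\in\mathbb T^2$, let $(d_0,d_1,d_2)$ be the unit vector in the direction of
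$$(1-\cos k_1-\cos k_2,\ \sin k_1,\ \sin k_2).$$
This map to $S^2$ has degree $\pm1$, since $(-1,0,0)$ has the single, non-degenerate preimage $k=0$. On one Kramers pair put
$$u=d_0+\mathrm i\,d_1\sigma_1+\mathrm i\,d_2\sigma_2\in SU(2).$$
As $\theta$ commutes with $SU(2)$, we have $\bar u(k)=u(-k)=u(k)^{-1}$.

Consider the unitary matrices
$$\begin{pmatrix}\cos r&\mathrm i\sin r\\ \mathrm i\sin r&\cos r\end{pmatrix},\qquad\begin{pmatrix}u\cos r&\mathrm i\sin r\\ \mathrm i\sin r&u^{-1}\cos r\end{pmatrix},\qquad0\le r\le\tfrac\pi2 .$$
The first family, followed by the second in reverse, is a path $M_t$ from $I$ to $u\oplus u^{-1}$ with $M_t^T=M_t$. Parametrize it smoothly by $t\in[0,\pi]$, stationary near the ends, and solve
$$\dot w_t=\tfrac12\,w_tM_t^{-1}\dot M_t,\qquad w_0=I .$$
Then $w_t$ is unitary. Both $w_t^Tw_t$ and $M_t$ solve the linear equation $\dot X=\frac12(\dot MM^{-1}X+XM^{-1}\dot M)$ with $X_0=I$. Hence $w_\pi^Tw_\pi=u\oplus u^{-1}$.

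Give each layer $x_3=j$ two Kramers pairs of bands, $A_j$ and $B_j$. Let $w'_t$ apply $w_t$ to all pairs $(A_j,B_j)$, and let $w''_t$ apply it to all pairs $(A_{j+1},B_j)$. At $t=\pi$, both $w'^Tw'$ and $w''^Tw''$ act as $u$ on every $A_j$ and as $u^{-1}$ on every $B_j$. So $w'_tw_t''^{-1}$ is the first half of a free loop $v_*$.

Terminate $v_*$ by keeping the pairs with $j\ge0$ in both factors. Then $w_+''$ does not act on $A_0$, and $w_+'^Tw'_+=u_{A_0}\,w_+''^Tw''_+$ at $t=\pi$. The boundary automorphism is therefore $U=\Gamma(u)$, acting on $A_0$ alone.

3. *The index of $v_*$.* Join $I$ to $u$ by a path $u_r$ in $SU(2)$ as follows. First go to $\mathrm i\sigma_3$ independently of $k$. Then follow $\mathrm i\sigma_3\cos r+u\sin r$ for $0\le r\le\pi/2$. This shows that $U\in\mathcal L(\Sigma)$, so $v_*$ is regular. Compressing the generator of the path to $\{x_2\ge0\}$ gives a cut $U_+$.

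Now $\bar U_+U_+=\Gamma(y)$, where $y$ is the line unitary that (b) assigns to the closed path $\lambda$ formed by $u_r$ followed by $\bar u_ru$.

The path $u_r$ covers one hemisphere of $SU(2)$ with degree $\pm1$, so it contributes $\pm\frac12$ to $\deg\lambda$. The path $\bar u_r(k)=u_r(-k)$ gives the same number, because $k\mapsto-k$ preserves the orientation of $\mathbb T^2$. By the Polyakov-Wiegmann formula, multiplying this path by $u$ changes its contribution by a multiple of the boundary terms
$$\int_{\mathbb T^2}\mathrm{Tr}\big(\bar u_r^{-1}d\bar u_r\wedge du\,u^{-1}\big).$$
These vanish at both ends, where $\bar u_r=I$ and $\bar u_r=u^{-1}$. Hence $\deg\lambda=\pm1$, and (7.1) gives
$$\Xi(v_*)=1+z .$$

4. *Conclusion.* The polynomial $1+z$ is not a square in $\mathbb M$. So step 1 forces $K^s(v_*)=1$. Any free loop $v$ with $K^s(v)=1$ is then equal in $\mathcal K$ to $v_*\oplus v_0$, for some $v_0$ with $K^s(v_0)=0$. By Propositions 1 and 3, $v$ is regular and $\Xi(v)=1+z$.

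This proves (8.1). The remaining assertions follow from Proposition 3 and step 1. $\blacksquare$

**Remark.** By step 1, the weak three-dimensional invariants of [12, 13] do not protect the surface once qubits are present. By Proposition 4, infinitely many values of $\Xi$ occur only in systems that are not homotopic to any free loop. We do not know whether every loop is regular, and we do not claim that $\Xi$ is a complete invariant of interacting loops.

## APPENDIX

We prove Lemma 1. Let $\alpha_t$ and $\alpha'_t$ be generated by $H$ and $H'$, and let $\gamma\in\mathcal G$. The paths
$$\alpha_t\alpha'_t,\qquad\alpha_t'^{-1}\alpha_t,\qquad\gamma\alpha_t\gamma^{-1},\qquad\bar\alpha_t$$
are generated, respectively, by
$$H+\alpha_t(H'),\qquad\alpha_t'^{-1}(H-H'),\qquad\gamma(H),\qquad-\tau(H).$$
Together with (2.2), this proves part 1 and the assertions of part 2 about $\mathcal L(X)$. For $a\in\mathcal A_x$,
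$$\|\alpha_\pi(a)-a\|=\|a-\alpha_\pi^{-1}(a)\|\le\int_0^\pi\|[H(t),a]\|\,dt ,$$
which shows that $\mathcal L(X)\subset\mathcal G(X)$.

For part 3, stack the system with a copy of itself. Let $X_y$ be the graded exchange of the two copies at the site $y$, and put $X_B=\prod_{y\in B}X_y$ for a finite set $B$. If $a\in\mathcal A_B$, then $X_BaX_B$ lies in the second copy and is fixed by $\gamma\otimes\mathrm{id}$. Therefore
$$\|\gamma(a)-a\|\le2\|a\|\sum_{y\in B}\|(\gamma\otimes\mathrm{id})(X_y)-X_y\| .$$
The site algebra has a fixed finite dimension, so (2.3) bounds each term of the sum by $C_n'(1+\mathrm{dist}(y,X))^{-n}$.

For general $a$, apply this to $E_Ba$, where $B$ is the ball of radius $\frac12\mathrm{dist}(x,X)$ around $x$, and estimate $a-E_Ba$ by the norms $\|a\|_{x,m}$. This gives part 3 with the operator norm on the left. The other norms follow from (2.2) and the elementary inequality
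$$\|b\|_{x,n}\le3\,\big(\|b\|\,\|b\|_{x,2n}\big)^{1/2}. \tag{A.1}$$

Condition (2.3) is plainly preserved by products, inverses, time reversal and stacking. Finally, for $\kappa\in\mathcal G$ and $a\in\mathcal A_x$,
$$\|\kappa\gamma\kappa^{-1}(a)-a\|=\|\gamma(\kappa^{-1}(a))-\kappa^{-1}(a)\| .$$
Part 3 and (2.2) now show that $\mathcal G(X)$ is normal. $\square$
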